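\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{notation}{Notation}

\begin{document}

\title{Domain decomposition on trimmed multi-patch domains:\\
bounds that are polynomial in $p$ and independent of the cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze a domain decomposition solver for isogeometric discretizations on trimmed, non-matching multi-patch domains in any dimension. The patches carry uniform splines of degree $p$ and maximum smoothness. No basis function is removed, extended or stabilized. If the width of the subdomains, counted in cells, exceeds a polynomial in $p$, the condition number is bounded independently of the grid size, the degree, and the way in which the trimming surfaces cut the grid. The solver is a two-level Schwarz method in which certain critical subdomains are merged. For piecewise algebraic trimming, these lie along a set of codimension two. We show that the merging cannot be omitted in three dimensions, even for a convex prism.
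\end{abstract}

\section{Introduction}\label{sec:1}

Isogeometric Analysis (IgA) \cite{HCB} discretizes partial differential equations with the spline spaces of computer aided design (CAD). A CAD model consists of many patches. Most of them are \emph{trimmed}: only a part of the parameter box belongs to the domain, and the boundary of that part ignores the knot lines \cite{MH}. The grids of neighboring patches usually do not match.

For untrimmed patches, domain decomposition solvers are well developed. They include overlapping Schwarz methods \cite{BCPS} and Dual-Primal Isogeometric Tearing and Interconnecting (IETI-DP) methods \cite{KPJT}. Schneckenleitner and Takacs \cite{ST} made the analysis of IETI-DP explicit in the spline degree. In two dimensions, they proved the bound $Cp\,(1+\log p+\log (H/h))^2$, where $H/h$ is the number of cells across a patch. Their theory has been extended to discontinuous Galerkin couplings \cite{STdG} and to adaptively refined patch configurations \cite{TT}. These proofs use the tensor-product structure of the whole patch and do not survive trimming.

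On a trimmed patch, a basis function may meet the domain in an arbitrarily small set. The condition number of the stiffness matrix is then unbounded, even for fixed $h$ and $p$ \cite{dP17}; see \cite{dP23} for a survey. One remedy is to change the discretization. For fixed degree, optimal solvers are known for extended B-splines \cite{HRW} and for methods with ghost penalty \cite{GR}. For the unmodified spaces, additive Schwarz \cite{dP19}, multigrid \cite{dP20}, BDDC \cite{BV} and deflation \cite{VMAV} preconditioners have been proposed. The closest rigorous results known to us concern a fixed degree. M\"o{\ss}ner and Reif \cite{MR} give geometric conditions under which rescaled B-splines are stable on a domain. Lehrenfeld and Reusken \cite{LR} analyze preconditioners for unfitted linear elements. We do not know of a bound for unmodified trimmed splines that is uniform in the cuts and better than exponential in $p$.

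The obstacle is localization. One has to split a spline into local pieces whose energy is controlled \emph{on the trimmed domain}. This is usually done with a discrete commutator, or superapproximation, estimate \cite{NS,Ber}. Its standard proof needs norm equivalences on cells. On cut cells these degenerate, and for smooth splines the usual local projectors have norms that grow exponentially in $p$. We prove a commutator estimate that needs neither. It holds on every open set, away from the places where a line parallel to a coordinate axis meets the set in an interval of fewer than $2(p+1)$ cells. We call such intervals \emph{short chords}.

From this estimate we obtain a two-level Schwarz preconditioner with subdomains of size $H$, in which the subdomains that meet a short chord are merged. If $H/h$ is at least a constant times $p^2(1+\log p)$, the condition number is bounded by
\[
C\Big(1+\gamma h\;p^4(1+\log p)^2\,\frac hH\Big).
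\]
Here $\gamma$ is the penalty parameter on the interfaces and on the Dirichlet boundary. The constant $C$ depends only on the dimension and on local properties of the physical geometry. It does not depend on $h$, $H$, $p$, the number of patches, or the position of the grids. For a single trimmed patch with natural boundary conditions, $\gamma=0$ and the condition number is bounded. For the usual choice $\gamma=p^2/h$, it is bounded once $H/h\ge p^6(1+\log p)^2$. We also prove that, without merging, no size of the subdomains gives a bound that is uniform in the cuts.

The paper is structured as follows. Section~\ref{sec:2} describes the model problem and Section~\ref{sec:3} the solver. The condition number bound is proved in Section~\ref{sec:4}. Section~\ref{sec:5} shows that the merged problem is small and that it is needed. Section~\ref{sec:6} contains concluding remarks.

\section{The model problem}\label{sec:2}

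Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain and let $\Gamma_D\subset\partial\Omega$ be possibly empty. We consider $-\Delta u+u=f$ with $u=0$ on $\Gamma_D$ and homogeneous Neumann conditions elsewhere. For $x\in\mathbb R^d$, $|x|$ is the maximum norm. Distances and Lipschitz constants refer to this norm, and $U(x,t):=\{y:|y-x|<t\}$.

The domain is partitioned into Lipschitz domains
\[
\Omega^{(k)}=G_k(\widehat\Omega^{(k)}),\qquad k=1,\dots,K,
\]
the patches. The trimmed parameter domain $\widehat\Omega^{(k)}$ is an open subset of a closed axis-parallel box on which $G_k$ is defined. We scale this box to the size of the patch.

\begin{assumption}\label{ass:map}
There is a constant $C_1\ge1$ such that
$C_1^{-1}|x-y|\le|G_k(x)-G_k(y)|\le C_1|x-y|$
for all $k$ and all $x,y$ in the box.
\end{assumption}

We extend $G_k$ to $\mathbb R^d$ by composing it with the coordinatewise projection onto the box. The upper bound remains valid.

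Let $\Gamma$ be the union of $\Gamma_D$ and the interfaces between the patches. For a function $v$ that is $H^1$ on each patch, $[v]$ denotes its jump on the interfaces and its trace on $\Gamma_D$. For $U\subset\mathbb R^d$ we write
\[
\|v\|_{0,U}:=\|v\|_{L_2(\Omega\cap U)},\qquad
|v|_{1,U}^2:=\sum_k\|\nabla v\|_{L_2(\Omega^{(k)}\cap U)}^2,
\]
and we omit $U$ if it is $\Omega$. Let $\Omega_t^{(k)}$ be the set of points of $\Omega^{(k)}$ at distance less than $t$ from $\partial\Omega^{(k)}$. The next assumption concerns only the physical geometry.

\begin{assumption}\label{ass:geo}
There are constants $C_2\ge1$ and $t_0\in(0,1]$ such that the following holds for all $0<t\le t'\le t_0$. For $v\in H^1(\Omega^{(k)})$,
\begin{align}
\|v\|^2_{L_2(\partial\Omega^{(k)})}&\le C_2\big(t\,|v|^2_{1,\Omega_t^{(k)}}+t^{-1}\|v\|^2_{0,\Omega_t^{(k)}}\big),\label{eq:trace}\\
\|v\|^2_{0,\Omega_t^{(k)}}&\le C_2\,t\,\big(t'|v|^2_{1,\Omega^{(k)}}+(t')^{-1}\|v\|^2_{0,\Omega^{(k)}}\big).\label{eq:layer}
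\end{align}
For $x\in\overline\Omega$, the volume of $\Omega\cap U(x,t)$ is at least $t^d/C_2$. Moreover, for every patchwise $H^1$ function $v$ there is a number $c$ with
\begin{equation}\label{eq:poincare}
\|v-c\|^2_{0,U(x,t)}\le C_2\big(t^2|v|^2_{1,U(x,C_2t)}+t\,\|[v]\|^2_{L_2(\Gamma\cap U(x,C_2t))}\big),
\end{equation}
and $c=0$ is admissible if $U(x,t)$ meets $\Gamma_D$.
\end{assumption}

The estimates \eqref{eq:trace} and \eqref{eq:layer} hold on every Lipschitz domain, by integration along a transversal direction in each boundary chart. Estimate \eqref{eq:poincare} is the Poincar\'e--Friedrichs inequality for piecewise $H^1$ functions \cite{Bre}. It holds, for example, if a bi-Lipschitz map takes the patches and $\Gamma_D$ to unions of simplices and facets of a triangulation of a Lipschitz polyhedron. The solver does not use such a triangulation.

Next, we introduce the discrete spaces. Let $B_0$ be the indicator function of $(-\frac12,\frac12)$, and let $B_q:=B_0*B_{q-1}$ be the centered cardinal B-spline of degree $q$. Fix $p\ge1$. On each patch, choose a grid size $h^{(k)}\le h$ and an arbitrary translate $\mathcal J^{(k)}$ of the lattice $h^{(k)}\mathbb Z^d$. For $j\in\mathcal J^{(k)}$, set
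\[
\widehat\phi_j^{(k)}(x):=\prod_{i=1}^dB_p\Big(\frac{x_i-j_i}{h^{(k)}}\Big),\qquad
\phi_j^{(k)}:=\widehat\phi_j^{(k)}\circ G_k^{-1}\ \text{ on }\Omega^{(k)},
\]
and let $\phi_j^{(k)}:=0$ on the other patches. B-splines are locally linearly independent \cite{dB}. Hence the nonzero functions $\phi_j^{(k)}$ form a basis of their span $V$. We keep all of them, however small their support is. On an untrimmed patch aligned with the knots, this is the usual space with equidistant simple inner knots.

The patches are coupled by a penalty term. The discrete problem is to find $u\in V$ with $a(u,v)=(f,v)_{L_2(\Omega)}$ for all $v\in V$, where
\begin{equation}\label{eq:form}
a(u,v):=\sum_{k=1}^K\int_{\Omega^{(k)}}(\nabla u\cdot\nabla v+uv)\,\mathrm dx+\gamma\int_\Gamma[u][v]\,\mathrm ds .
\end{equation}
If $\Gamma$ is empty, we set $\gamma:=0$. The stiffness matrix is denoted by $A$. If another symmetric form lies between $c_1a$ and $c_2a$, our bound carries over to it with the factor $c_2/c_1$. This covers variable coefficients and coercive symmetric Nitsche formulations.

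\section{The Schwarz solver}\label{sec:3}

We use the parameters
\begin{equation}\label{eq:param}
L:=2(p+1),\quad m:=50(p+1)^2,\quad r:=2m\,(1+\log 2L),\quad R:=C_1(r+4L)\,h .
\end{equation}
Thus $R$ is of order $p^2(1+\log p)\,h$. The numerical factors are not optimized. We choose a subdomain size $H$ with
\begin{equation}\label{eq:H}
2R\le H\le t_0/6,\qquad\text{and}\qquad \gamma\ge1/H\ \text{ if }\Gamma\ne\emptyset .
\end{equation}

The subdomains are taken from a Cartesian grid in physical space. For $\nu\in\mathbb Z^d$, let $\theta_\nu$ be the multilinear hat function at the node $H\nu$, and let
\[
\omega_\nu:=U(H\nu,H),\qquad \omega_\nu^*:=\overline{U(H\nu,2H)},\qquad
\mathcal N:=\{\nu:\omega_\nu^*\cap\overline\Omega\ne\emptyset\}.
\]
The local space $V_\nu$ is spanned by the basis functions, from all patches, that vanish on $\Omega\setminus\omega_\nu^*$.

A \emph{chord} of an open set is a connected component of its intersection with a line parallel to a coordinate axis. A chord of $\widehat\Omega^{(k)}$ is \emph{short} if its length is less than $Lh^{(k)}$. We call $\nu\in\mathcal N$ \emph{critical} if $\omega_\nu^*$ meets $G_k(I)$ for a short chord $I$ of some $\widehat\Omega^{(k)}$. The other nodes are \emph{regular}. The critical spaces are merged into
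\[
V_*:=\sum_{\nu\ \text{critical}}V_\nu .
\]
Note that a subdomain with arbitrarily small cut cells may well be regular. A half-space, for instance, has no short chords.

For the coarse space we need a smoothing kernel. Let $\rho_1$ be the convolution of the uniform probability densities on $(-2m/i,\,2m/i)$ for $i=1,\dots,2L$, and let $\rho(y):=\prod_{i=1}^d\rho_1(y_i)$. This is the classical construction of cut-off functions with controlled derivatives \cite[Section~1.3]{Hor}. The kernel $\rho$ is supported in $\{|y|\le r\}$. We define $T_\nu:V\to V$ by
\begin{equation}\label{eq:Tnu}
T_\nu\phi_j^{(k)}:=\Big(\int_{\mathbb R^d}\rho(y)\,\theta_\nu\big(G_k(j-h^{(k)}y)\big)\,\mathrm dy\Big)\,\phi_j^{(k)} .
\end{equation}
If the factor in \eqref{eq:Tnu} is nonzero, then $\phi_j^{(k)}$ is supported within distance $R\le H/2$ of $\omega_\nu$. Since the hat functions sum to one,
\begin{equation}\label{eq:pu}
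T_\nu V\subset V_\nu,\qquad \sum_{\nu\in\mathcal N}T_\nu=I .
\end{equation}

Let $\Xi$ be the space of vectors $\xi=(\xi_\nu)_{\nu\in\mathcal N}$ with $\xi_\nu=0$ whenever $\omega_\nu$ meets $\Gamma_D$. We define the prolongation and the coarse form by
\[
P\xi:=\sum_{\nu\in\mathcal N}\xi_\nu\,T_\nu1,\qquad
a_0(\xi,\xi):=H^{d-2}\!\!\sum_{\nu,\mu\in\mathcal N,\ |\nu-\mu|=1}\!\!(\xi_\nu-\xi_\mu)^2+H^d\sum_{\nu\in\mathcal N}\xi_\nu^2 .
\]
The matrix $A_0$ of $a_0$ is a finite difference matrix without cut cells.

Let $E_\nu$ and $E_*$ be the matrices of the embeddings of $V_\nu$ and $V_*$ into $V$. Let $A_\nu$ and $A_*$ be the corresponding submatrices of $A$. With $\sigma:=1+\gamma R^2/H$, the preconditioner is
\begin{equation}\label{eq:M}
M:=\sigma^{-1}PA_0^{-1}P^\top+\sum_{\nu\ \text{regular}}E_\nu A_\nu^{-1}E_\nu^\top+E_*A_*^{-1}E_*^\top .
\end{equation}
One application of $M$ consists of the following independent steps.
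\begin{itemize}
\item Solve the coarse problem.
\item Solve one local problem for each regular node.
\item Solve the problem on $V_*$, which decouples into its connected components.
\end{itemize}

\section{Condition number estimate}\label{sec:4}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:map} and~\ref{ass:geo} and condition~\eqref{eq:H} hold. Then
\[
\kappa(MA)\le C\Big(1+\frac{\gamma R^2}{H}\Big),
\]
where $C$ depends only on $d$, $C_1$ and $C_2$.
\end{theorem}

\begin{notation}
We write $x\lesssim y$ if $x\le cy$ with a constant $c$ that depends only on $d$, $C_1$ and $C_2$.
\end{notation}

In Section~\ref{sec:4:1}, we compare two operations on univariate splines: multiplying the function by $x$, and multiplying each coefficient by its index. Section~\ref{sec:4:2} derives the commutator estimate from this comparison. Both subsections use the grid size one. Section~\ref{sec:4:3} treats the coarse space, and Section~\ref{sec:4:4} completes the proof.

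\subsection{An estimate for univariate splines}\label{sec:4:1}

Let $0\le q\le p$, and let $j$ range over a translate of $\mathbb Z$. For $u=\sum_jc_jB_q(\cdot-j)$, we define
\[
Xu:=\sum_j j\,c_jB_q(\cdot-j).
\]
We will use that the number of sign changes of a spline is at most that of its B-spline coefficients \cite[Chapter~XI]{dB}. In the next lemma, the position of the interval relative to the knots is arbitrary.

\begin{lemma}\label{lem:X}
For every interval $I$ of length at least $L$,
\[
\|Xu-xu\|_{L_2(I)}\le43\,(p+1)^2\,\|u\|_{L_2(I)} .
\]
\end{lemma}

\begin{proof}
Let $w:=Xu-xu=-\sum_jc_j\,(x-j)B_q(x-j)$. Multiplication by $x$ obeys the product rule for convolutions, and $B_q$ is the convolution of $q+1$ copies of $B_0$. Hence $B_0*(xB_q)=(q+1)(xB_0)*B_q$, which gives
\begin{equation}\label{eq:mean}
\int_y^{y+1}w\,\mathrm dx=(q+1)\int_y^{y+1}\big(x-y-\tfrac12\big)\,u(x)\,\mathrm dx .
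\end{equation}
Differentiating with respect to $y$, we obtain for almost all $y$
\begin{equation}\label{eq:diff}
w(y+1)-w(y)=(q+1)\Big(\frac{u(y)+u(y+1)}2-\int_y^{y+1}u\,\mathrm dx\Big).
\end{equation}

First let $I=(a,a+L)$, and write $\|\cdot\|$ for the norm of $L_2(I)$. Let $g$ be the $1$-periodic function that agrees with $w$ on $(a,a+1)$, and let $\bar g$ be its mean. The right-hand side of \eqref{eq:diff} has norm at most $2(p+1)\|u\|$ in $L_2(a,a+L-1)$. On $I$, the function $w-g$ is a sum of $L-1$ truncated translates of it. Together with \eqref{eq:mean}, this shows
\begin{equation}\label{eq:wg}
\|w-g\|\le2L(p+1)\|u\|,\qquad \|\bar g\|\le L(p+1)\|u\| .
\end{equation}
The function $s:=Xu-au$ is a spline, and $\|w-s\|=\|(x-a)u\|\le L\|u\|$. Therefore
\begin{equation}\label{eq:gs}
\|g-s\|\le3L(p+1)\|u\| .
\end{equation}

We now show that a spline cannot follow the oscillations of a periodic function:
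\begin{equation}\label{eq:angle}
\|g-\bar g\|\le4\|g-s\| .
\end{equation}
Take $y_1,y_2\in(a,a+1)$ with $g(y_1)\ne g(y_2)$, and let $\mu:=(g(y_1)+g(y_2))/2$. The function $g-\mu$ alternates in sign at the $2L$ points $y_1+n$ and $y_2+n$, where $n=0,\dots,L-1$. Let $b$ be the number of these points at which $(s-\mu)(g-\mu)\le0$. Each of them belongs to at most two of the $2L-1$ pairs of consecutive points. So $s-\mu$ has at least $2L-1-2b$ sign changes.

On the other hand, $s-\mu$ is a combination of at most $L+p+1$ B-splines on $I$. It has at most $L+p$ sign changes there. Hence $b\ge(L-p-1)/2=L/4$. At each of the $b$ points, $|g-s|\ge|g(y_1)-g(y_2)|/2$. Consequently,
\[
\sum_{n=0}^{L-1}\big(|(g-s)(y_1+n)|^2+|(g-s)(y_2+n)|^2\big)\ge\frac L{16}\,|g(y_1)-g(y_2)|^2 .
\]
This also holds if $g(y_1)=g(y_2)$. Integration over $(y_1,y_2)\in(a,a+1)^2$ gives $2\|g-s\|^2\ge\frac18\|g-\bar g\|^2$, which is \eqref{eq:angle}.

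From \eqref{eq:wg}--\eqref{eq:angle}, we obtain $\|w\|\le15L(p+1)\|u\|=30(p+1)^2\|u\|$. A longer interval is covered by subintervals of length $L$, with each point in at most two of them. Since $30\sqrt2<43$, the proof is complete.
\end{proof}

\subsection{A commutator estimate}\label{sec:4:2}

Let $D\subset\mathbb R^d$ be any open set. A chord of $D$ is now short if its length is less than $L$. We consider splines
\[
u=\sum_jc_j\phi_j,\qquad \phi_j(x)=\prod_{i=1}^dB_{q_i}(x_i-j_i),
\]
where $0\le q_i\le p$ and $j$ ranges over a translate of $\mathbb Z^d$. The operator $X_i$ multiplies $c_j$ by $j_i$. On each line in direction $i$, it acts as the operator $X$ above. For a function $\varphi$ on $\mathbb R^d$, we define
\[
T_\varphi u:=\sum_j(\rho*\varphi)(j)\,c_j\phi_j .
\]
Let $Q$ be an open axis-parallel cube of side $L$. The concentric cubes of side $3L$ and $5L$ are denoted by $3Q$ and $5Q$.

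\begin{lemma}\label{lem:mult}
Assume that no short chord meets $3Q$, and that $|\varphi|\le b$ at all points within distance $r+L/2$ of $Q$. Then
\[
\|T_\varphi u\|_{L_2(D\cap Q)}\le2^d\,b\,\|u\|_{L_2(D\cap3Q)} .
\]
\end{lemma}

\begin{proof}
The remaining values of $\varphi$ do not influence $T_\varphi u$ on $Q$. So we may assume $|\varphi|\le b$ everywhere. Let $\Delta$ be the forward difference with step one. Applied to the $i$th factor of $\rho_1$, it gives a function of $L_1$-norm at most $i/(2m)$. We put one difference on each of the first $\alpha_l$ factors in direction $l$. For $\vartheta:=\rho*\varphi$ and $\alpha\in\{0,\dots,2L\}^d$, this yields
\begin{equation}\label{eq:gevrey}
|\Delta^\alpha\vartheta|\le\alpha!\,(2m)^{-\|\alpha\|}\,b,\qquad\|\alpha\|:=\alpha_1+\dots+\alpha_d .
\end{equation}

Write $Q=z+(0,L)^d$, and let $j^0$ be the lattice point with $z_i-L/2\le j_i^0<z_i-L/2+1$ for all $i$. Every $\phi_j$ that does not vanish on $Q$ has $j\in j^0+\{0,\dots,2L\}^d$. On this index set, we represent $\vartheta$ by Newton's interpolation formula. This gives
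\begin{equation}\label{eq:newton}
T_\varphi u=\sum_{\alpha\in\{0,\dots,2L\}^d}\frac{\Delta^\alpha\vartheta(j^0)}{\alpha!}\prod_{i=1}^d\pi_{i,\alpha_i}(X_i)\,u\quad\text{on }Q,
\end{equation}
where $\pi_{i,n}(y):=\prod_{l=0}^{n-1}(y-j_i^0-l)$. All roots of these polynomials lie in $(z_i-L,z_i+2L)$.

Let $Q_i$ be the box obtained from $Q$ by tripling its first $i$ sides about their midpoints. Thus $Q_0=Q$ and $Q_d=3Q$. Let $I$ be a chord of $D$ in direction $i$ that meets $Q_{i-1}$, and let $I':=I\cap Q_i$. Either $I'=I$, or $I'$ reaches from $Q_{i-1}$ to the boundary of $Q_i$. In both cases, its length is at least $L$. For every root $y$ and every spline $v$, Lemma~\ref{lem:X} yields
\[
\|(X_i-y)v\|_{L_2(I')}\le\big(43(p+1)^2+3L\big)\|v\|_{L_2(I')}\le m\,\|v\|_{L_2(I')} .
\]
Since $(X_i-y)v$ is again a spline, this can be iterated on the same interval. We sum the squares over the chords on each line and integrate over the lines. This gives
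\[
\|\pi_{i,n}(X_i)v\|_{L_2(D\cap Q_{i-1})}\le m^n\,\|v\|_{L_2(D\cap Q_i)} .
\]
Apply this for $i=1,\dots,d$ and use \eqref{eq:gevrey}. The term with index $\alpha$ in \eqref{eq:newton} is then bounded in $L_2(D\cap Q)$ by $2^{-\|\alpha\|}b\,\|u\|_{L_2(D\cap3Q)}$. Summation over $\alpha$ finishes the proof.
\end{proof}

We can now state the main result of this subsection. Apart from the condition on the chords, it requires no regularity of $D$.

\begin{theorem}\label{thm:comm}
Let $u$ have degree $p$ in each direction, and let $\varphi$ have Lipschitz constant $\lambda$. If no short chord meets $3Q$, then $e:=T_\varphi u-\varphi u$ satisfies
\begin{align}
\|e\|_{L_2(D\cap Q)}&\le C\,r\lambda\,\|u\|_{L_2(D\cap5Q)},\label{eq:comm0}\\
\|\nabla e\|_{L_2(D\cap Q)}&\le C\,\lambda\,\big(\|u\|_{L_2(D\cap5Q)}+r\,\|\nabla u\|_{L_2(D\cap5Q)}\big),\label{eq:comm1}
\end{align}
where $C$ depends only on $d$.
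\end{theorem}

\begin{proof}
Adding a constant to $\varphi$ does not change $e$. So we may assume that $\varphi$ vanishes at the center of $Q$. Then $|\varphi|\le(r+2L)\lambda\le2r\lambda$ within distance $r+L$ of $Q$. Lemma~\ref{lem:mult} gives \eqref{eq:comm0}.

Fix a direction $i$ with unit vector $\mathbf e_i$. For a function or sequence $c$, let
\[
\delta c:=c(\cdot+\tfrac12\mathbf e_i)-c(\cdot-\tfrac12\mathbf e_i),\qquad
\bar c:=\tfrac12\big(c(\cdot+\tfrac12\mathbf e_i)+c(\cdot-\tfrac12\mathbf e_i)\big).
\]
We use the standard identities
\begin{align*}
B_p'(y)&=B_{p-1}(y+\tfrac12)-B_{p-1}(y-\tfrac12),\\
pB_p(y)&=\big(\tfrac{p+1}2+y\big)B_{p-1}(y+\tfrac12)+\big(\tfrac{p+1}2-y\big)B_{p-1}(y-\tfrac12).
\end{align*}
Consider the basis of degree $p-1$ in direction $i$, on the lattice shifted by $\frac12\mathbf e_i$. By the first identity, $\partial_iu$ has the coefficients $\delta c$ in this basis. Let $\widetilde u$ be the spline with the coefficients $\bar c$ in the same basis. The second identity gives
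\[
\widetilde u=u+p^{-1}(X_i-x_i)\,\partial_iu .
\]
We apply Lemma~\ref{lem:X} to $I\cap5Q$ for each chord $I$ in direction $i$ that meets $3Q$. These intervals have length at least $L$, so
\begin{equation}\label{eq:utilde}
\|\widetilde u\|_{L_2(D\cap3Q)}\le\|u\|_{L_2(D\cap5Q)}+m\,\|\partial_iu\|_{L_2(D\cap5Q)} .
\end{equation}
The discrete product rule $\delta(\vartheta c)=\bar\vartheta\,\delta c+(\delta\vartheta)\,\bar c$ with $\vartheta=\rho*\varphi$ shows that
\[
\partial_ie=T_{\bar\varphi}\,\partial_iu+T_{\delta\varphi}\,\widetilde u-\varphi\,\partial_iu-u\,\partial_i\varphi .
\]
Here $|\delta\varphi|\le\lambda$, and $|\bar\varphi|\le2r\lambda$ within distance $r+L/2$ of $Q$. Lemma~\ref{lem:mult}, estimate \eqref{eq:utilde} and $m\le r$ give \eqref{eq:comm1}.
\end{proof}

\subsection{The coarse space}\label{sec:4:3}

We return to the physical domain and abbreviate
\[
\|v\|_H^2:=|v|_1^2+H^{-2}\|v\|_0^2 .
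\]

\begin{lemma}\label{lem:coarse}
For all $\xi\in\Xi$,
\begin{equation}\label{eq:Pbound}
|P\xi|_1^2\lesssim a_0(\xi,\xi),\qquad a(P\xi,P\xi)\lesssim\sigma\,a_0(\xi,\xi).
\end{equation}
For every $u\in V$, there is a $\xi\in\Xi$ with
\begin{equation}\label{eq:Papprox}
a_0(\xi,\xi)+\|u-P\xi\|_H^2\lesssim a(u,u).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta_\nu:=T_\nu1$. These functions are nonnegative and sum to one. The value $\Theta_\nu(x)$ is an average of values of $\theta_\nu$ within distance $R$ of $x$. On patch $k$, neighboring coefficients of $\Theta_\nu$ differ by at most a constant times $h^{(k)}/H$. Hence, on every patch,
\begin{equation}\label{eq:Theta}
|\Theta_\nu-\theta_\nu|\lesssim R/H,\qquad|\nabla\Theta_\nu|\lesssim1/H .
\end{equation}

Let $Z$ be a closed cell of the Cartesian grid that meets $\overline\Omega$. Only the $4^d$ nodes with $Z\subset\omega_\nu^*$ contribute on $Z$, and they all belong to $\mathcal N$. Let $o_Z$ be the largest difference of the values $\xi_\nu$ at these nodes. The function $g:=\sum_\nu\xi_\nu\theta_\nu$ is continuous and vanishes on $\Gamma_D$. Subtracting a constant from the $\xi_\nu$ and using \eqref{eq:Theta}, we get
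\[
|\nabla P\xi|\lesssim o_Z/H,\qquad|P\xi-g|\lesssim o_ZR/H\qquad\text{on }Z\cap\Omega .
\]
Estimate \eqref{eq:trace} with $t=H$, applied to a cut-off function for $Z$, shows that $\Gamma\cap Z$ has measure $\lesssim H^{d-1}$. Since $H^{d-2}\sum_Zo_Z^2\lesssim a_0(\xi,\xi)$, we obtain
\[
|P\xi|_1^2\lesssim a_0(\xi,\xi),\qquad \|[P\xi]\|^2_{L_2(\Gamma)}\lesssim\frac{R^2}H\,a_0(\xi,\xi).
\]
Also $\|P\xi\|_0^2\lesssim H^d\sum_\nu\xi_\nu^2$. This proves \eqref{eq:Pbound}.

Now let $u\in V$. Choose $y_\nu\in\omega_\nu^*\cap\overline\Omega$, and set $U_\nu:=U(y_\nu,6H)\supset\omega_\nu^*$. Let $\xi_\nu$ be the number $c$ from \eqref{eq:poincare} for $U_\nu$, with $\xi_\nu=0$ if $\omega_\nu$ meets $\Gamma_D$. The cubes $U(y_\nu,6C_2H)$ have bounded overlap. Using \eqref{eq:H}, we obtain
\begin{equation}\label{eq:sumP}
\sum_{\nu\in\mathcal N}\|u-\xi_\nu\|^2_{0,U_\nu}\lesssim H^2\,a(u,u).
\end{equation}
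If $|\nu-\mu|=1$, then $U(y_\nu,H)\subset U_\nu\cap U_\mu$. The lower bound for the volume in Assumption~\ref{ass:geo} gives
\begin{align*}
H^d(\xi_\nu-\xi_\mu)^2&\lesssim\|u-\xi_\nu\|^2_{0,U_\nu}+\|u-\xi_\mu\|^2_{0,U_\mu},\\
H^d\xi_\nu^2&\lesssim\|u-\xi_\nu\|^2_{0,U_\nu}+\|u\|^2_{0,U_\nu}.
\end{align*}
With \eqref{eq:sumP}, this shows $a_0(\xi,\xi)\lesssim a(u,u)$. By convexity, $(u-P\xi)^2\le\sum_\nu\Theta_\nu(u-\xi_\nu)^2$. So \eqref{eq:sumP} also bounds $H^{-2}\|u-P\xi\|_0^2$. Finally, $|u-P\xi|_1$ is bounded by the triangle inequality and \eqref{eq:Pbound}.
\end{proof}

\subsection{Condition number estimate}\label{sec:4:4}

We first bound the local parts of the splitting.

\begin{lemma}\label{lem:local}
For all $w\in V$,
\[
\sum_{\nu\ \mathrm{regular}}a(T_\nu w,T_\nu w)\lesssim\sigma\,\|w\|_H^2+\gamma\,\|[w]\|^2_{L_2(\Gamma)} .
\]
\end{lemma}

\begin{proof}
Let $e_\nu:=T_\nu w-\theta_\nu w$. All sums over $\nu$ in this proof run over the regular nodes. Fix a patch $k$ and tile its parameter space by cubes $Q$ of side $Lh^{(k)}$. Let
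\[
W_Q:=G_k(\widehat\Omega^{(k)}\cap Q),\qquad W_Q^*:=G_k(\widehat\Omega^{(k)}\cap5Q).
\]
The sets $W_Q^*$ have bounded overlap.

Suppose that $e_\nu$ does not vanish on $W_Q$. Then $G_k(y)\in\omega_\nu$ for some $y$ within distance $(r+L)h^{(k)}$ of $Q$. By the definition of $R$, this implies $G_k(5Q)\subset\omega_\nu^*$. So each $Q$ is relevant for at most $5^d$ nodes. Since $\nu$ is regular, no short chord meets $3Q$.

After scaling by $h^{(k)}$, the operator $T_\nu$ becomes $T_\varphi$, where $\varphi$ is the rescaled function $\theta_\nu\circ G_k$. Its Lipschitz constant is $\lesssim h^{(k)}/H$. Theorem~\ref{thm:comm} and Assumption~\ref{ass:map} give
\begin{equation}\label{eq:eQ}
\begin{aligned}
\sum_\nu\|e_\nu\|^2_{0,W_Q}&\lesssim\frac{R^2}{H^2}\|w\|^2_{0,W_Q^*},\\
\sum_\nu|e_\nu|^2_{1,W_Q}&\lesssim\frac1{H^2}\|w\|^2_{0,W_Q^*}+\frac{R^2}{H^2}|w|^2_{1,W_Q^*}.
\end{aligned}
\end{equation}
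We sum over all cubes and patches, and use $R\le H\le1$ and $|\nabla\theta_\nu|\lesssim1/H$. This yields
\begin{equation}\label{eq:volume}
\sum_\nu\big(|T_\nu w|_1^2+\|T_\nu w\|_0^2\big)\lesssim\|w\|_H^2 .
\end{equation}

For the penalty term, we apply \eqref{eq:trace} to $e_\nu$ with $t=R$. If $W_Q$ meets $\Omega_R^{(k)}$, then $W_Q^*\subset\Omega_{2R}^{(k)}$. So \eqref{eq:eQ} gives
\[
\sum_\nu\|e_\nu\|^2_{L_2(\partial\Omega^{(k)})}\lesssim\frac{R^3}{H^2}|w|^2_{1,\Omega^{(k)}}+\frac R{H^2}\|w\|^2_{0,\Omega_{2R}^{(k)}} .
\]
We bound the last term by \eqref{eq:layer} with $t=2R$ and $t'=H$, and sum over $k$. The result is
\[
\sum_\nu\|[e_\nu]\|^2_{L_2(\Gamma)}\lesssim\frac{R^2}H\,\|w\|_H^2 .
\]
Since $[T_\nu w]=\theta_\nu[w]+[e_\nu]$ and $\sum_\nu\theta_\nu^2\le1$, this estimate and \eqref{eq:volume} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the standard identity for additive Schwarz methods \cite[Lemma~2.5]{TW}:
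\begin{equation}\label{eq:min}
\langle M^{-1}u,u\rangle=\min\Big\{\sigma\,a_0(\xi,\xi)+\sum_{\nu\ \text{regular}}a(u_\nu,u_\nu)+a(u_*,u_*)\Big\}.
\end{equation}
The minimum is taken over all splittings $u=P\xi+\sum_\nu u_\nu+u_*$ with $\xi\in\Xi$, $u_\nu\in V_\nu$ and $u_*\in V_*$.

Each point lies in at most $5^d$ of the cubes $\omega_\nu^*$. Hence
\begin{equation}\label{eq:overlap}
a\Big(\sum_\nu u_\nu,\sum_\nu u_\nu\Big)\le5^d\sum_\nu a(u_\nu,u_\nu).
\end{equation}
Together with \eqref{eq:Pbound}, this shows $a(u,u)\lesssim\langle M^{-1}u,u\rangle$.

Conversely, let $u\in V$. Take $\xi$ from Lemma~\ref{lem:coarse}, and let $w:=u-P\xi$. By \eqref{eq:Pbound} and \eqref{eq:Papprox},
\[
\|w\|_H^2\lesssim a(u,u),\qquad a(w,w)\lesssim\sigma\,a(u,u).
\]
For regular $\nu$, set $u_\nu:=T_\nu w$. Lemma~\ref{lem:local} gives $\sum_\nu a(u_\nu,u_\nu)\lesssim\sigma\,a(u,u)$. By \eqref{eq:pu}, the remainder satisfies
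\[
u_*:=w-\sum_{\nu\ \text{regular}}u_\nu=\sum_{\nu\ \text{critical}}T_\nu w\in V_* .
\]
The first of these two expressions and \eqref{eq:overlap} give $a(u_*,u_*)\lesssim\sigma\,a(u,u)$. Inserting this splitting into \eqref{eq:min}, we obtain $\langle M^{-1}u,u\rangle\lesssim\sigma\,a(u,u)$. Thus $\kappa(MA)\lesssim\sigma$.
\end{proof}

\section{The critical subdomains}\label{sec:5}

\subsection{The size of the merged problem}

The patch boundaries meet about $H^{1-d}$ subdomains. For CAD geometries, far fewer subdomains are critical. Recall that domains bounded by NURBS curves or surfaces are semi-algebraic.

\begin{lemma}\label{lem:count}
Fix a geometry in which every $\widehat\Omega^{(k)}$ is a semi-algebraic Lipschitz domain. For all sufficiently small $H$ with $H\ge2R$, at most $cH^{2-d}$ nodes are critical. The constant $c$ depends only on the geometry.
\end{lemma}

\begin{proof}
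Fix $D=\widehat\Omega^{(k)}$ and a direction $i$. Consider the points near which $\partial D$ is a $C^1$ hypersurface, with outer normal $n$. Let $S_+$, $S_-$ and $S_0$ be the sets of those points near which $n_i>0$, $n_i<0$ and $n_i\equiv0$, respectively. These sets are disjoint, relatively open and semi-algebraic, and their union is dense in $\partial D$. Its complement $\Sigma$ in $\partial D$ is therefore a semi-algebraic set of dimension at most $d-2$. Such a set can be covered by $O(H^{2-d})$ balls of radius $H$ \cite{YC}.

Near a point of $S_0$, the set $D$ is invariant under small translations in direction $i$. Hence a chord in direction $i$ starts in $S_-\cup\Sigma$ and ends in $S_+\cup\Sigma$. A short chord has length at most $H$. Since $D$ is Lipschitz, its end points are joined by a curve in $\partial D$ of length $O(H)$. By connectedness, this curve meets $\Sigma$. So all short chords in direction $i$ lie within distance $O(H)$ of $\Sigma$, and the claim follows.
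\end{proof}

Suppose that all $h^{(k)}$ are comparable to $h$ and that $H/h$ is a polynomial in $p$. Up to factors polynomial in $p$, the space $V_*$ then has dimension $O(1)$ for $d=2$ and $O(h^{-1})$ for $d=3$. In these dimensions, even dense factorizations of $A_*$ and of all $A_\nu$ cost $O(h^{-d})$ operations, again up to such factors. The matrix $A_0$ is sparse and diagonally dominant. It may be replaced by any spectrally equivalent preconditioner.

\subsection{Merging cannot be omitted}

Let $d=3$ and $K=1$, let $G_1$ be the identity, and let $\Gamma_D=\emptyset$. Place the knot planes at $x_i\in h\mathbb Z$. With $s:=x_1+x_2$ and $\tau:=x_1-x_2-h/2$, consider
\[
\Omega_\varepsilon:=\{x:\ |s|<1,\ \ \varepsilon-1<x_3<\varepsilon-|\tau|\}.
\]
These domains are translates of one convex prism, so Theorem~\ref{thm:main} applies uniformly in $\varepsilon$. The ridge of the prism is oblique to the grid and lies at height $\varepsilon$ above the knot plane $x_3=0$. Let $\widetilde M$ be defined as in \eqref{eq:M}, but with a separate local problem for every $\nu\in\mathcal N$.

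\begin{theorem}\label{thm:neg}
Fix any $p\ge1$, $h$ and $H$ with $2R\le H\le1/6$. There is a $c>0$ such that $\kappa(\widetilde MA)\ge c\,\varepsilon^{-2}$ for all sufficiently small $\varepsilon>0$.
\end{theorem}

\begin{proof}
In this proof, the positive constants $c$ and $C$ may depend on $p$, $h$ and $H$, but not on $\varepsilon$. The segment $\ell:=\{\tau=0,\ |s|<1\}$ in the plane $x_3=0$ avoids the grid vertices. The open grid squares that it meets form a chain $\mathcal C$, in which consecutive squares share a side. Let $\ell'$ be the union of the middle thirds of the segments $\ell\cap S$, $S\in\mathcal C$.

Let $v\in V$ and $S\in\mathcal C$. On the cell $S\times(-h,0)$, the function $v$ is a polynomial $v_S$. On $S\times(0,h)$, it equals $v_S+x_3^p\,q_v(x_1,x_2)$. This defines a bivariate spline $q_v$ of degree $p$ and maximum smoothness on the chain, and $q_v$ depends linearly on $v$.

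The intersection of $\Omega_\varepsilon$ with the lower cell contains a fixed open set. So the coefficients of $v_S$ are bounded by $C\|v\|_0$. It follows that $x_3^{p-1}q_v$ is bounded by $Ca(v,v)^{1/2}$ in $L_2$ on the part of $\Omega_\varepsilon$ above the squares of $\mathcal C$. For small $\varepsilon$, consider the triangles $\{s=\text{const},\ 0<x_3<\varepsilon-|\tau|\}$ above the points of $\ell'$. On each of them, $q_v$ is a polynomial in $\tau$ of degree at most $2p$. Scaling and the equivalence of norms give
\begin{equation}\label{eq:ridge}
\varepsilon^{2p}\,\|q_v\|^2_{L_2(\ell')}\le C\,a(v,v).
\end{equation}

Suppose that a bivariate spline vanishes on one square of the chain and on $\ell'$. Let the next square be separated from this one by the line $x_1=\zeta$. There the spline has the form $(x_1-\zeta)^p\pi(x_2)$ with a polynomial $\pi$. It vanishes on an oblique segment, so $\pi=0$. The same holds with $x_1$ and $x_2$ exchanged. By induction, the spline vanishes on the whole chain. Hence $\|\cdot\|_{L_2(\ell')}$ is a norm on the finite-dimensional space of splines on $\mathcal C$ that vanish on a given square.

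The segment $\ell$ has extent one in direction $x_1$, whereas $\omega_\nu^*$ has side $4H<1$. So for each $\nu$ there is a square of $\mathcal C$ on which $q_v$ vanishes for all $v\in V_\nu$. With \eqref{eq:ridge}, we obtain
\[
\|q_v\|^2_{L_2(\mathcal C)}\le C\varepsilon^{-2p}a(v,v)\qquad\text{for all }v\in V_\nu .
\]
The coefficients of $P\xi$ are bounded by $\max_\nu|\xi_\nu|$, so also $\|q_{P\xi}\|^2_{L_2(\mathcal C)}\le Ca_0(\xi,\xi)$.

Now take $u:=\tau\max\{x_3,0\}^p\in V$, for which $q_u=\tau$. The number of subspaces is bounded independently of $\varepsilon$. The last two estimates and the analogue of \eqref{eq:min} therefore give $\langle\widetilde M^{-1}u,u\rangle\ge c\,\varepsilon^{2p}$. On the other hand, the support of $u$ in $\Omega_\varepsilon$ has volume $O(\varepsilon^2)$, and $|u|+|\nabla u|\le C\varepsilon^p$ there. Hence $a(u,u)\le C\varepsilon^{2p+2}$ and $\lambda_{\min}(\widetilde MA)\le C\varepsilon^2$. Finally, $\lambda_{\max}(\widetilde MA)\ge1$, because each local term is an $a$-orthogonal projection.
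\end{proof}

The proof only uses that each local space vanishes on the two cells adjacent to some square of $\mathcal C$. It therefore applies to every such family of blocks of basis functions. This includes diagonal scaling and element-wise additive Schwarz preconditioning.

\section{Conclusions}\label{sec:6}

We have given a domain decomposition theory for trimmed, non-matching multi-patch domains that is explicit in $h$ and $p$ and uniform in the cuts. Small cut cells as such do not prevent the localization of smooth splines. Only short chords can do so. For CAD geometries they are confined to a set of codimension two, and Theorem~\ref{thm:neg} shows that this set needs special treatment in three dimensions.

The results have the following limitations. They assume uniform knots in each parameter domain and maximum smoothness. The local problems are solved exactly; their matrices remain ill-conditioned, and we have not studied rounding errors or carried out numerical experiments. We do not claim that the powers of $p$ in \eqref{eq:param} and in Theorem~\ref{thm:main} are optimal. Finally, the subdomains overlap. Theorem~\ref{thm:comm} does not depend on the solver, but a corresponding bound for a non-overlapping IETI-DP method on trimmed patches remains open.

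\end{document}
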